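\documentclass{amsart}
\usepackage{fullpage,amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{rem}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\T}{\hat{\mathbb{T}}}
\newcommand{\dist}{\operatorname{dist}}

\begin{document}
\title{The correlation decay (CD) tree by deletion of a single edge}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
This paper gives a short proof of the theorem of Nair and Tetali that
the {\em correlation decay} tree of a multi-spin system computes exact
marginal probabilities. We delete one edge at the root and apply the
induction hypothesis twice to the graph that remains. No vertex is
split and no partition function is ever a denominator, and the same
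argument works for hypergraphs. We then deduce their theorem that very
strong spatial mixing on the regular tree gives strong spatial mixing,
at the same rate, on graphs of bounded degree. There the hypothesis
has to cover the boundary vertices used to fill out the tree, as it
tacitly does in the original proof. A three-spin example shows that
the statement is otherwise false.
\end{abstract}

\maketitle

\section{Introduction}

In this paper we prove, by deleting a single edge, that the marginal
probability of a vertex in a spin system can be read off a tree of
self-avoiding walks. For independent sets this is due to Weitz
\cite{wei06}, and general two-spin models were treated in
\cite{js06}. Gamarnik and Katz \cite{gk07} gave a computation tree for
more spins. Nair and Tetali \cite{nt07} showed that Weitz's own tree
serves for any number of spins once some of its leaves are coupled to
their ancestors. They called the result the {\em correlation decay}
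(CD) tree. Its exactness, \cite[Theorem 2.6]{nt07}, is our main
subject.

The proof in \cite{nt07} follows \cite{wei06}. A root of degree $d$ is
split into $d$ copies, each carrying the $d$th root of its potential.
The ratio of two marginals is telescoped into ratios of conditional
probabilities under $d$ different boundary conditions, and the $d$
conditioned graphs are matched with the branches of the tree. Recent
derivations of recursions of this kind, such as \cite{lim26,yz26}, do
without the copies but still pass through $d$ intermediate systems.
Under hard constraints such systems may have no admissible
configuration. For two spins, \cite{lmm07} deals with this by working
with unnormalized messages and adding a rule for concatenating them.

We look only at the highest numbered edge $e$ at the root. The branch
through $e$ is a CD tree of $G-e$, and so is the rest of the tree. The
spin of the root enters the partition function in two places, in the
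weight of $e$ and in the weight of $G-e$, and each of the two smaller
trees accounts for one of them. The statement we carry through the
induction is that the vector of partition functions is a multiple,
possibly zero, of the output of the tree. Thus we never need to know
that an intermediate system is feasible. Absorbing an edge into a
vertex potential is a familiar device (see \cite{gk07}), and unrolling
our induction at the root gives back Weitz's telescoping product. The
simplification is that neither this product nor the family of systems
behind it has to be constructed.

The second part of the paper concerns spatial mixing. Nair and Tetali
deduce from their tree that ``very strong spatial mixing'' on the
regular tree implies strong spatial mixing on all graphs of no larger
degree \cite[Theorems 3.8 and 3.10]{nt07}. Their proofs fill out the
CD tree with special boundary vertices and apply the hypothesis to the
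result, although their definition mentions only frozen vertices. We
prove these theorems with the hypothesis as it is used there, and show
that they fail under the narrower reading. That example is independent
of the proofs, and no result from the literature is assumed anywhere.

\section{Preliminaries}

Let $G=(V,E)$ be a finite simple graph whose vertices take spins in
$\{1,\dots,q\}$. We use $q$ as the {\em reference spin}. The
interactions $\Phi_{i,j}(s,t)=\Phi_{j,i}(t,s)$ and the potentials
$\phi_i(s)$ are non-negative. The vertices of a set $\Lambda\subseteq
V$ are {\em frozen} to a configuration $\sigma_\Lambda$, and the others
are {\em free}. For a vertex $v$, the root, put
\[
Z(s)=\sum_{x:\ x_\Lambda=\sigma_\Lambda,\ x_v=s}\
\prod_{ij\in E}\Phi_{i,j}(x_i,x_j)\prod_{i\in V}\phi_i(x_i).
\]
We call $\sigma_\Lambda$ {\em feasible} if $\sum_sZ(s)>0$. The marginal
probability is then $p_G(v=s\mid\sigma_\Lambda)=Z(s)/\sum_tZ(t)$.

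\subsection{The CD tree}

Number the edges of $G$. The nodes of the tree $T_{CD}$ are the
non-backtracking walks from $v$, where a walk is {\em stopped} as soon
as it is at a frozen vertex or at a vertex it has visited before. The
children of a walk that is not stopped are its extensions by one step.
Each node is regarded as a copy of its last vertex, and potentials and
interactions are inherited from $G$.

A copy of a frozen vertex is frozen to the same spin. Any other stopped
walk has left some vertex along an edge $e$ and come back to it along
an edge $f$. If $f>e$, this leaf is frozen to $q$. If $f<e$, it is
joined by a {\em coupling line} to the ancestor that is a copy of the
same vertex.

\subsection{Marginal probabilities on the CD tree}

Each node, when called, returns a vector indexed by the spins. A frozen
node $u$ returns the indicator vector of its spin $\sigma_u$. A free
node $w$ returns
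\begin{equation}\label{eq:rec}
R_w(s)=\phi_w(s)\prod_{u\text{ frozen}}\Phi_{w,u}(s,\sigma_u)
\prod_{u\text{ free}}m_u(s),\qquad
m_u(s)=\frac{\sum_t\Phi_{w,u}(s,t)R_u^s(t)}{\sum_t\Phi_{w,u}(q,t)R_u^s(t)} .
\end{equation}
The products run over the children of $w$, and $R_u^s$ is the vector
that $u$ returns after the lower ends of the coupling lines from $w$
have been frozen to $s$. For $s=q$ no call is needed, and $m_u(q)=1$.
We write $R$ for the vector returned by the root.

The recursion \cite[(2.2)]{nt07} differs only in dividing each $R_w$ by
$R_w(q)$. Rescaling $R_u^s$ does not change $m_u(s)$, so whenever that
recursion is defined, so is \eqref{eq:rec}, and the output of the
former is $R(s)/R(q)$. We leave out the division because $R_w(q)$ can
vanish, as in the next example.

\begin{example}
Take proper $3$-colorings of the triangle $vuw$, with $vw<vu$,
$\phi_v=\phi_u=1$ and $\phi_w=(\lambda_1,\lambda_2,\lambda_3)$
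positive. The walk $vuwv$ ends in a leaf coupled to the root. When
$s=1$, the copies of $w$ and $u$ on it return $(0,\lambda_2,\lambda_3)$
and a multiple of $(\lambda_2+\lambda_3,\lambda_3,\lambda_2)$. The walk
$vwuv$ ends in a leaf frozen to $3$. The copies of $u$ and $w$ on it
return $(1,1,0)$ and a multiple of $(\lambda_1,\lambda_2,2\lambda_3)$.
Hence
\[
R(1)=\frac{\lambda_2+\lambda_3}{\lambda_2+2\lambda_3}\cdot
\frac{\lambda_2+2\lambda_3}{\lambda_1+\lambda_2}=\frac{Z(1)}{Z(3)} .
\]
\end{example}

\begin{theorem}[Nair and Tetali]\label{th:main}
Let $G$, $v$, $\Lambda$ and $\sigma_\Lambda$ be arbitrary, and suppose
that the recursion on $T_{CD}$ does not divide by zero. Then there is a
constant $c$ such that
\[
Z(s)=c\,R(s)\quad\text{for every spin }s .
\]
In particular $Z(s)/Z(q)=R(s)/R(q)$ if $Z(q)\neq0$, and
$p_G(v=s\mid\sigma_\Lambda)=R(s)/\sum_tR(t)$ if $\sigma_\Lambda$ is
feasible.
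\end{theorem}

\begin{proof}
We use induction on the number of edges. If $v$ is frozen, or has no
free neighbor, the claim is immediate from the definitions. Otherwise
let $e=vu$ be the highest edge from $v$ to a free vertex, and write
$\Phi=\Phi_{v,u}$. Let $M(s,t)$ be the partition function of $G-e$ with
$x_\Lambda=\sigma_\Lambda$, $x_v=s$ and $x_u=t$. Write
$R(s)=m_u(s)R'(s)$, where $R'$ is computed without the branch through
$e$.

$(a)$ A walk that begins with $e$ can return to $v$ only along a lower
edge, and its end is then coupled to the root. With these leaves frozen
to $s$, the branch through $e$ is therefore the CD tree of $G-e$,
rooted at $u$, with $v$ frozen to $s$. By induction, $M(s,\cdot)$ is a
multiple of $R_u^s$ for each $s\ne q$.

$(b)$ Any other walk can use $e$ only as its last step, from $u$ to
$v$, and its end is then frozen to $q$. Outside the branch through $e$,
every unstopped copy of $u$ has one such leaf, whose only effect is to
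multiply $\phi_u(t)$ by $\Phi(q,t)$. So $R'$ is the output of the CD
tree of $G-e$, rooted at $v$, with this new potential at $u$. By
induction, $\sum_t\Phi(q,t)M(s,t)=c\,R'(s)$ for some constant $c$.

Therefore
\begin{equation}\label{eq:line}
Z(s)=\sum_t\Phi(s,t)M(s,t)
\stackrel{(a)}{=}m_u(s)\sum_t\Phi(q,t)M(s,t)
\stackrel{(b)}{=}c\,m_u(s)R'(s)=c\,R(s),
\end{equation}
where the step marked $(a)$ is trivial for $s=q$.
\end{proof}

\begin{rem}\label{rem:zero}
The proviso about division, which is implicit in \cite{nt07}, says only
that the tree has an output. It holds if all weights involving the
reference spin are positive, since then every free node has $R_w(q)>0$.
It also holds for proper colorings when $q$ exceeds the maximum degree:
inductively, every free node below the root returns at least two
positive entries, and so every $m_u(s)$ is defined and positive.

If a denominator does vanish, add $\varepsilon>0$ to all the weights,
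normalize $R$ to sum to one, and let $\varepsilon\to0$. By Theorem
\ref{th:main} and the continuity of $Z$, the limit is the true marginal
for every feasible $\sigma_\Lambda$. We take this limit as the meaning
of the computation in such cases, so that no system is excluded.
\end{rem}

\subsection{Multi-spin interactions and CD hypertrees}

Now let $G$ be a hypergraph with numbered vertices and numbered,
possibly repeated, hyperedges. Define $Z(s)$ as before, with a weight
$\Phi_e(x_e)$ for each hyperedge $e$. We describe the hypertree and its
recursion together.

A frozen root returns its indicator vector. If the root $v$ is free,
first absorb into $\phi_v$ the hyperedges whose only free vertex is
$v$. For each remaining $e\ni v$, form a system $G_e^s$ on
$V\setminus\{v\}$ as follows: delete $e$, and in every other $\Phi_f$
with $v\in f$ substitute $x_v=s$ if $f<e$ and $x_v=q$ if $f>e$. These
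are the components built in \cite[Section 2.4]{nt07}. The substituted
occurrences of $v$ are the coupled and the frozen leaves.

The iteration over the children is not written out in \cite{nt07}. We
take them one at a time, as is usual for hypergraph independent sets
\cite{ll15}. Let $u_1<\dots<u_r$ be the free vertices of
$e\setminus\{v\}$, and let $t=(t_1,\dots,t_r)$ range over their spins.
Below $u_j$ hangs the hypertree of $G_e^s$ rooted at $u_j$, in which
$u_i$ is frozen to $t_i$ for $i<j$ (it is coupled to a sibling) and to
$q$ for $i>j$. Call its output $R_j$. The root returns
$R(s)=\phi_v(s)\prod_{e\ni v}m_e(s)$, where $m_e(q)=1$ and otherwise
\[
m_e(s)=\frac{\sum_t\Phi_e(s,t)R_e^s(t)}{\sum_t\Phi_e(q,t)R_e^s(t)},
\qquad
R_e^s(t)=R_1(t_1)\prod_{j=2}^r\frac{R_j(t_j)}{R_j(q)} .
\]
Frozen arguments of $\Phi_e$ are suppressed. The following is
\cite[Theorem 2.8]{nt07}.

\begin{theorem}\label{th:hyper}
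Theorem \ref{th:main} holds for hypergraphs, with the CD hypertree in
place of $T_{CD}$.
\end{theorem}

\begin{proof}
Use induction on $\sum_f|f|$. We may assume that $v$ is free and that,
after the absorption, it lies in some hyperedge. Let $e$ be the highest
one, and define $M(s,t)$ and $R'$ as before.

$(a)$ Since $e$ is highest, $M(s,t)$ is $\phi_v(s)$ times the partition
function of $G_e^s$ with spins $t$ on $u_1,\dots,u_r$. By induction,
$M(s,(t_1,\dots,t_{j-1},\cdot\,,q,\dots,q))$ is a multiple of $R_j$.
Using this for $j=r,\dots,1$ shows that $M(s,\cdot)$ is a multiple of
$R_e^s$.

$(b)$ Substituting $x_v=q$ in $\Phi_e$ alone removes $v$ from $e$ and
changes none of the systems $G_f^s$ with $f<e$. The resulting
hypergraph therefore has output $R'$, and by induction
$\sum_t\Phi_e(q,t)M(s,t)=c\,R'(s)$.

Now \eqref{eq:line} applies, with $\Phi_e$ and $m_e$ in place of $\Phi$
and $m_u$.
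\end{proof}

\section{Spatial mixing and the regular tree}

We return to graphs, and assume that all edges have the same symmetric
interaction $\Phi$ and all vertices the same potential $\phi$. Let
$\T^b$ be the rooted infinite tree in which every vertex has degree
$b+1$. For two configurations $\sigma_\Lambda,\tau_\Lambda$, let
$\Delta$ be the set on which they differ. A {\em rate} is a
non-negative function $\delta$ with $\delta(n)\to0$.

\begin{definition}
A graph $G$ has {\em strong spatial mixing} with rate $\delta$ if
\begin{equation}\label{eq:ssm}
\bigl|p_G(v=s\mid\sigma_\Lambda)-p_G(v=s\mid\tau_\Lambda)\bigr|
\le\delta(\dist(v,\Delta))
\end{equation}
for all $v$, $s$, $\Lambda$ and all feasible
$\sigma_\Lambda,\tau_\Lambda$. If $G$ is infinite we take
$V\setminus\Lambda$ finite, so that only finitely many edges matter.
\end{definition}

A set of coupling lines on a rooted tree is {\em valid} if each line
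joins a vertex to one of its descendants, the lower ends are distinct,
and no two lines lie along one path from the root.

\begin{definition}\label{def:vssm}
The tree $\T^b$ has {\em very strong spatial mixing} with rate $\delta$
if, for every valid set of coupling lines, \eqref{eq:ssm} holds at its
root, the probabilities being the normalized output of \eqref{eq:rec}.
\end{definition}

The two theorems below use this hypothesis only in cases where the
recursion terminates.

\subsection{Positively alignable interactions}

The matrix $\Phi$ is {\em positively alignable} if
$\Phi\alpha=(1,\dots,1)^T$ for some vector $\alpha\ge0$. Call a vertex
of $\T^b$ {\em aligned} if the recursion ends there and the vertex
returns $\alpha$. It then passes the factor $m_u\equiv1$ to its parent,
also after the perturbation of Remark \ref{rem:zero}. These are the
vertices of the set $\Lambda_1$ in the proof of \cite[Theorem
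3.8]{nt07}, where the mixing hypothesis is applied in their presence.
We say that {\em aligned vertices are allowed} if the inequality of
Definition \ref{def:vssm} also holds when any set of vertices, the same
for both configurations, is aligned.

\begin{theorem}\label{th:mix}
Let $b\ge1$ and let $\Phi$ be positively alignable. If $\T^b$ has very
strong spatial mixing with rate $\delta$, aligned vertices being
allowed, then every graph of maximum degree at most $b+1$ has strong
spatial mixing with rate $\delta$.
\end{theorem}

\begin{proof}
Fix $v$, $\sigma_\Lambda$ and $\tau_\Lambda$. The non-backtracking
walks from $v$, without stopping, form a subtree of $\T^b$ that
contains $T_{CD}$. Freeze all copies of $\Lambda$ in this subtree as in
$G$, and give the cycle-closing leaves of $T_{CD}$ their spins $q$ and
their coupling lines. The lines are valid because their lower ends are
distinct leaves of $T_{CD}$. If an unstopped node of $T_{CD}$ has
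additional children in $\T^b$, align them.

The recursion on $\T^b$ is now that of $T_{CD}$, so by Theorem
\ref{th:main} it gives the marginals in $G$. The two configurations on
$\T^b$ differ exactly at the copies of $\Delta$. Since shortest paths
do not backtrack, the nearest copy has depth $\dist(v,\Delta)$. Thus
\eqref{eq:ssm} for $G$ is an instance of the hypothesis.
\end{proof}

\begin{rem}
Often the aligned vertices add nothing to the hypothesis. None is used
if $G$ is $(b+1)$-regular. If some column of $\Phi$ is a positive
constant, as for independent sets, a vertex frozen to that spin does
the same job. If $\Phi\phi$ is a positive constant vector, as for
colorings and Potts models without a field, so does a subtree with free
boundary at any depth, since each of its vertices returns $\phi$.
\end{rem}

\subsection{General interactions}

For arbitrary $\Phi$, adjoin a spin $0$ for which $\Phi(0,\cdot)$ is a
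positive constant and $\phi(0)>0$. As in the proof of \cite[Theorem
3.10]{nt07}, vertices of the tree may be frozen to $0$, while free
vertices are conditioned to avoid it.

\begin{theorem}\label{th:gen}
If $\T^b$ has very strong spatial mixing with rate $\delta$ in this
sense, then the original system has strong spatial mixing with rate
$\delta$ on every graph of maximum degree at most $b+1$.
\end{theorem}

\begin{proof}
In the preceding proof, freeze the additional children to $0$. Each one
multiplies the vector of its parent by a positive constant, which does
not affect the normalized output.
\end{proof}

\subsection{On the boundary vertices in the hypothesis}

Li, Lu and Yin \cite{lly13} found two-spin systems for which spatial
mixing is not monotone in the degree. We show that positive
alignability does not rule this out. Consequently \cite[Theorem
3.8]{nt07} is false if its hypothesis covers frozen vertices only.

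\begin{prop}\label{pr:ex}
Let $q=b=3$, let $K$ be sufficiently large, and put
\[
\Phi=\begin{pmatrix}1&1&K\\1&4K^2&K\\K&K&4\end{pmatrix},\qquad
\phi=(K^{-6},K^{-3},1).
\]
Then $\Phi$ is positively alignable and $\T^3$ satisfies Definition
\ref{def:vssm}, without aligned vertices, at an exponential rate.
However, the graphs of maximum degree $4$ have no common rate of strong
spatial mixing.
\end{prop}

Spins $2$ and $3$ form a low-temperature Ising model whose effective
field vanishes at degree $3$ and is strong at degree $4$. The rare spin
$1$ is there to make $\Phi$ alignable.

\begin{proof}
We have $\Phi\,(K-4,\,0,\,K-1)^T=(K^2-4)(1,1,1)^T$.

Scale the vector of each free vertex to $(x,y,1)$. Then $x$ and $y$ are
$K^{-6}$ and $K^{-3}$ times a product of factors, one for each child.
For a free child these factors are, respectively,
\[
f=\frac{x+y+K}{Kx+Ky+4}\qquad\text{and}\qquad
g=\frac{x+4K^2y+K}{Kx+Ky+4},
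\]
evaluated at the vector that the child returns in the relevant call. A
child frozen to $1$, $2$ or $3$ has $g=1/K$, $4K$ or $K/4$. In all
cases $f\le K$.

{\em Mixing on $\T^3$.} A free vertex below the root has three
children, so $x\le K^{-3}$ and hence $K/5\le g\le4K$. It follows that
such a vertex has $y\le16K^{-2}$ if one of its children is frozen to
$1$ while $y$ is computed, and $y\ge1/125$ otherwise. This gives two
regions, both convex in $(\log x,\log y)$. In each of them
\[
\frac{\partial\log g}{\partial\log y}
=\frac{4K^2y}{x+4K^2y+K}-\frac{Ky}{Kx+Ky+4}=O(1/K),
\]
because both terms are $O(1/K)$ in the first region and $1-O(1/K)$ in
the second. Also $|\partial\log f/\partial\log y|\le1$, and the
derivatives of $\log f$ and $\log g$ with respect to $\log x$ are at
most $Kx\le K^{-2}$ in absolute value.

Fix the coupling lines and two configurations that agree at all depths
less than $n$. Let $d_k$ be the largest value of
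\[
\max\{\,|\log(x/x')|/K,\ |\log(y/y')|\,\}
\]
over the results $(x,y,1)$ and $(x',y',1)$ of corresponding calls to
free vertices at depth $k$. At depths $1,\dots,n-2$ the two results lie
in the same region. The derivative bounds therefore give $d_k\le
O(1/K)\,d_{k+1}\le d_{k+1}/2$ for $k\le n-3$. All weights are positive,
so every $d_k$ is bounded in terms of $K$ alone. Hence the
probabilities at the root differ by at most $C_K2^{-n}$. If the
recursion does not terminate, the same estimate holds for all
truncations below depth $n$, with arbitrary positive vectors at the
cut. So the truncations converge and the bound holds in the limit.

{\em Failure at degree $3$.} Let $G$ be a ball of any positive radius
in the $3$-regular tree, with its leaves frozen all to $2$ or all to
$3$. The vertices at a given depth have a common factor $g=K\mu$, and
$\mu=4$ or $\mu=1/4$ at the leaves. Below the root, going up one level
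replaces $\mu$ by
\[
\frac{4\mu^2+1+x/K}{\mu^2+4+Kx},\qquad\text{where }0<x\le K^{-4}.
\]
This preserves each of the inequalities $\mu\ge2$ and $\mu\le1/2$. At
the root $y=\mu^3$ and $x\le1$. So the probability of spin $2$ is at
least $4/5$ in the first case and at most $1/9$ in the second, whatever
the radius. Adding a disjoint star makes the maximum degree exactly
$4$.
\end{proof}

\begin{rem}
The conditioning in Theorem \ref{th:gen} is needed too. Adjoin the spin
$0$ to the system above, with $\phi(0)=L$, and let free vertices take
it. For fixed $K$, every free vertex has $R_w(t)/R_w(0)=O(1/L)$ for
$t\neq0$. The derivatives of $\log m_w(s)$ with respect to the
logarithms of these ratios are then $O(1/L)$. For large $L$ the same
contraction argument gives very strong spatial mixing on $\T^3$, while
the original system still fails to mix on the balls above.
\end{rem}

\section{Remarks and conclusion}

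\noindent{\em On algorithms:} Up to scaling, \eqref{eq:rec} is the
recursion of \cite{nt07}. On a graph of maximum degree $D$ each call
makes at most $(q-1)D$ further calls, so the cost of evaluating a
truncated tree is the same as there.

\medskip

\noindent{\em On coupling lines:} Nothing here removes the coupling
lines from the hypothesis. Sly \cite{sly08} showed that uniqueness on
the regular tree need not pass to other graphs of the same degree, and
\cite{lmp24} exhibits obstacles to reducing multi-spin systems to the
ordinary tree recursion.

\medskip

\noindent{\em Conclusion:} Cutting the CD tree of $G$ at its highest
root edge to a free vertex leaves two CD trees of a graph with one edge
fewer. This observation and the identity \eqref{eq:line} are the whole
proof of exactness, for graphs and hypergraphs alike, and the mixing
theorems follow by placing the tree inside the regular one.

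\end{document}
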